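\documentclass[12pt]{article}
\usepackage{amsmath}
\title{Nucleon Generalized Polarizabilities at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The generalized polarizabilities $\alpha_E(Q^2)$ and $\beta_M(Q^2)$ of the nucleon have so far been calculated in chiral perturbation theory at one loop. We derive their two-loop contribution in closed form as a function of $Q^2$, together with all other fifth-order terms for a static nucleon. Beyond the lowest-order parameters, the electric result depends only on the radius and polarizability of the pion. The $Q^2$ dependence of the magnetic result involves one additional constant, from pion photoproduction.
\end{abstract}

\section{Introduction}

A uniform electric or magnetic field induces a dipole moment in any composite system. The polarizabilities $\alpha_E,\beta_M$ give the size of this moment, while the {\it generalized} polarizabilities (GPs) $\alpha_E(Q^2),\beta_M(Q^2)$ tell us where it is located \cite{GLT,Lvov}. For the proton they are measured in virtual Compton scattering \cite{FPS}. Their slopes define polarizability radii \cite{Bates,Li}, and a subtracted dispersive analysis has recently been developed for more precise data \cite{Danilkin}.

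The long-range part of the induced polarization is carried by the pion cloud and can be calculated in chiral perturbation theory (ChPT). Holstein and Scherer \cite{HS} reviewed the leading, ${\cal O}(q^3)$, heavy-baryon prediction \cite{HHKS,HHKD} and found that it describes the gross features of the data. There also exist covariant calculations of the leading loops \cite{MD,LPV}, results with an explicit $\Delta(1232)$ \cite{HHKD,LPV}, and a covariant ${\cal O}(q^4)$ calculation \cite{Dju}. The spin GPs have been studied through an incomplete ${\cal O}(q^5)$ \cite{KPV}. All of these are one-loop calculations. Two loops enter at ${\cal O}(q^5)$, where results are available for quantities such as the nucleon mass \cite{MB} and the spectral functions of form factors \cite{Kaiser}, but to our knowledge not for the GPs.

Our aim here is to supply the two-loop contribution to the scalar GPs. In Sec.~2, we express them as energy shifts of a static nucleon and calculate the pion propagator in the applied fields. Uniform background fields were used in this way at one loop in Ref.~\cite{Tiburzi}. In Sec.~3, we reduce each fifth-order graph to at most a single frequency integral. In Sec.~4, we perform the integrals, obtain our main result, Eqs.~(\ref{alpha5}) and (\ref{beta5}), and test it against known one-loop amplitudes. Section~5 treats the polarizability radii, and Sec.~6 gives our conclusions.

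\section{Polarizabilities of a Static Nucleon}
\subsection{Static Fields}

The GPs are Fourier transforms of the longitudinal polarization and of the magnetization induced by a soft uniform field \cite{Lvov}. They can therefore be read off by adding a static probe field of wave number $Q$. We let the nucleon mass $m$ tend to infinity at fixed magnetic moments and place the nucleon at the origin. The spin-averaged Born amplitude then vanishes, since the Thomson term is ${\cal O}(1/m)$ and the two magnetic pole terms combine into a commutator of spin matrices.

We apply either of the potentials
\begin{equation}
e\phi=-E'r_3-\frac{E}{Q}\sin Qr_3,\qquad
e\mathbf A=\hat{\mathbf e}_2\left(B'r_1+\frac{B}{Q}\sin Qr_1\right).
\end{equation}
The part of the spin-averaged energy which is bilinear in the uniform (primed) field and the probe is
\begin{equation}
\delta{\cal E}=-\frac{1}{\alpha_{\rm em}}\left[\alpha_E(Q^2)\,EE'+\beta_M(Q^2)\,BB'\right].
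\label{def}
\end{equation}
Both potentials are odd functions, so that they vanish at the nucleon, as do $\nabla\cdot\mathbf E$ and $\nabla\times\mathbf B$. In particular, the lowest-order nucleon vertices contain no photon.

We use units in which the physical pion mass $M$ is one, write $x=Q^2/M^2$, and define
\begin{equation}
\begin{split}
W&=\sqrt{4+x},\qquad A=\frac{1}{2\sqrt x}\arctan\frac{\sqrt x}{2},\qquad
L=\frac{W}{\sqrt x}\ln\frac{W+\sqrt x}{2},\\
N&=\int_u\frac{w}{1+wx}=\frac1x\left(1-\frac{4L}{W^2}\right).
\end{split}
\end{equation}
Here $w=u(1-u)$ and $\int_u=\int_0^1du$. Similarly, $\int_\omega=\int_{-\infty}^\infty d\omega/2\pi$.

\subsection{Effective Lagrangian}

We use two-flavor ChPT in the isospin limit, with the operator bases of Refs.~\cite{GL,FMS} and $n$ space dimensions. In Euclidean time $t$, and with $U=\sqrt{1-\pi^2/F^2}+i\boldsymbol\tau\cdot\boldsymbol\pi/F$, the lowest-order interactions that we need are
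\begin{equation}
\begin{split}
H_A&=f\sigma_i\tau^a\left(\partial_i\pi^a+\frac{\pi^a\partial_i\pi^2}{4F^2}\right),\qquad
H_W=\frac{i}{4F^2}\epsilon^{abc}\tau^c\pi^a\partial_t\pi^b,\\
S_4&=\frac{1}{8F^2}\int dt\,d^nr\;\pi^2(1-\partial^2)\pi^2 .
\end{split}
\end{equation}
The axial vertex $H_A$ and the Weinberg-Tomozawa vertex $H_W$ act at the origin. After renormalization $f=g_{\pi N}/2m$, and we set $g=2Ff$.

These vertices involve only the isovector field. Charge symmetry reverses this field together with $\tau_3$, so that their contribution to Eq.~(\ref{def}) is the same for proton and neutron. We may thus average over isospin as well as spin. For the same reason a single isovector nucleon vertex, closed by any pion loops, does not contribute.

The fifth-order graphs for a static nucleon are then the following:
\begin{itemize}
\item[a)] two loops with four axial vertices;
\item[b)] two loops with two vertices $H_W$, or with one $H_W$ and two axial vertices;
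\item[c)] two axial vertices with a tadpole from $S_4$ or from the cubic term of $H_A$, or with a mesonic counterterm $l_i$;
\item[d)] one loop with a third-order vertex $d_i$, or with two magnetic moments.
\end{itemize}
There is no two-photon contact term at this order, because a scalar bilinear in a static electric or magnetic field contains an even number of derivatives. The anomalous $\pi^0\gamma\gamma$ vertex requires $\mathbf E\cdot\mathbf B\neq0$ and plays no role.

\subsection{Pion Propagator}

At Euclidean frequency $\omega$ the $\pi^+$ propagator $G(\mathbf r,\mathbf r')$ is the inverse of $(\omega+ie\phi)^2+(-i\nabla-e\mathbf A)^2+1$. In the electric case we write it as an average over paths \cite{Schubert},
\begin{equation}
G=\int_0^\infty\frac{dT\,e^{-T\lambda^2-(\mathbf r-\mathbf r')^2/4T}}{(4\pi T)^{n/2}}
\left\langle\exp\Big[-T\int_u\big(2i\omega e\phi-e^2\phi^2\big)\Big]\right\rangle,
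\label{path}
\end{equation}
where $\lambda^2=\omega^2+1$. The path fluctuates about the straight line from $\mathbf r'$ to $\mathbf r$ with Gaussian covariance $2T\delta_{ij}\min(u,v)[1-\max(u,v)]$. With $\bar z=ur_3+(1-u)r_3'$, the terms of the average proportional to $E$ and $EE'$ are $\int_ue^{-Twx}$ applied to
\begin{equation}
\begin{split}
&2i\omega TE\,\frac{\sin Q\bar z}{Q}\qquad{\rm and}\\
&2TEE'\left\{\left[\bar z-\omega^2T(r_3+r_3')\right]\frac{\sin Q\bar z}{Q}
+2Tw(1-\omega^2T)\cos Q\bar z\right\}.
\end{split}
\label{kernel}
\end{equation}
The magnetic case follows by substituting $r_3\to r_1$, $E\to-iB$, $E'\to-iB'$, and $\omega\to p_2$ in Eq.~(\ref{kernel}). The momentum $p_2$ is then averaged with $\langle p_2^2\rangle=1/2T$ and $\langle p_2^4\rangle=3/4T^2$.

We need $G$ and its derivatives only at $\mathbf r=\mathbf r'=0$, and we write $G_{ij}=\partial_i\partial_j'G$. The $T$ integrals produce
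\begin{equation}
p_k=\frac{\Gamma(k-n/2)}{(4\pi)^{n/2}}\,(\lambda^2+wx)^{n/2-k}.
\end{equation}
Without fields, $G=p_1|_{x=0}$ and $G_{ij}=c\,\delta_{ij}$ with $c=\frac12p_0|_{x=0}$. For $n=3$ these are $G=-\lambda/4\pi$ and $c=\lambda^3/12\pi$. At first order the only nonzero elements are
\begin{equation}
\begin{split}
\partial_3G=\partial_3'G&=i\omega(Eh+E'h_0),\qquad\ \, h=\int_up_2,\\
G_{12}=-G_{21}&=-\frac i2(Bb+B'b_0),\qquad b=\int_up_1,
\end{split}
\label{first}
\end{equation}
where $h_0,b_0$ denote $h,b$ at $x=0$. The bilinear terms are $G=k$ and $G_{ii}=s$, where $k=EE'k_E$ or $BB'k_M$, likewise for $s$, and
\begin{equation}
\begin{split}
k_E&=4\int_uw\,(p_3-\omega^2p_4),\qquad k_M=-2\int_uw\,p_3,\\
s_E&=\int_u\left\{(2n+4)wp_2-4w^2xp_3-\omega^2\left[(2nw+2)p_3-4w^2xp_4\right]\right\},\\
s_M&=\int_u\left\{[1-(n+2)w]p_2+2w^2xp_3\right\}.
\end{split}
\label{second}
\end{equation}
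In the Cartesian isospin basis the terms of order zero, one, and two are multiplied by $\delta^{ab}$, $-i\epsilon^{ab3}$, and $\delta^{ab}-\delta^{a3}\delta^{b3}$, respectively.

\subsection{Leading Order}

Two axial vertices give $\delta{\cal E}=-f^2s(\omega=0)$, and hence
\begin{equation}
\begin{split}
\alpha_E^{(3)}&=\frac{\alpha_{\rm em}g^2}{32\pi F^2M}\,\Omega_E,\qquad
\Omega_E=4A+\frac{2(1-4A)}{x}+\frac{2}{W^2},\\
\beta_M^{(3)}&=\frac{\alpha_{\rm em}g^2}{32\pi F^2M}\,\Omega_M,\qquad
\Omega_M=2A-\frac{1-4A}{x}-\frac{1}{W^2}.
\end{split}
\label{LO}
\end{equation}
The expansions $\Omega_E=\frac53(1-\frac7{50}x+\frac{81}{2800}x^2+\ldots)$ and $\Omega_M=\frac16(1+\frac15x-\frac{39}{560}x^2+\ldots)$ are those found from the Compton amplitude \cite{HS,HHKS}.

\section{Fifth-Order Contributions}
\subsection{Frequency Integrals}

Each function $X(\omega)$ introduced above is even and has a spectral representation $X(\omega)=\int d\varepsilon\,\rho_X\,2\varepsilon/(\omega^2+\varepsilon^2)$, corresponding to $X(t)=\int d\varepsilon\,\rho_X\,e^{-\varepsilon|t|}$. The energy denominators of perturbation theory lead to $\int\rho_X/\varepsilon=X(\omega=0)/2$ and to
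\begin{equation}
I[X]=\int\frac{\rho_X}{\varepsilon^2}=-\int_\omega\frac{X}{\omega^2},\qquad
J[X,Y]=\iint\frac{\rho_X\rho_Y}{\varepsilon_1\varepsilon_2(\varepsilon_1+\varepsilon_2)},
\end{equation}
with the finite part taken at $\omega=0$. Below, $X(0)$ always refers to zero frequency. The elementary integral
\begin{equation*}
\int_\omega\frac{1}{\omega^2(\omega^2+\varepsilon_1^2)(\omega^2+\varepsilon_2^2)}
=-\frac{(\varepsilon_1+\varepsilon_2)^2-\varepsilon_1\varepsilon_2}{2\varepsilon_1^3\varepsilon_2^3(\varepsilon_1+\varepsilon_2)}
\end{equation*}
gives
\begin{equation}
2J[X,Y]=\int_\omega\frac{XY}{\omega^2}+X(0)I[Y]+Y(0)I[X].
\label{J}
\end{equation}

At large $\omega$ each function has an expansion in powers $|\omega|^{n-2j}$. For $n=3$ a product of two of them therefore contains only even powers, and no $1/|\omega|$ term. Its frequency integral has no pole and can be evaluated directly at $n=3$, with power divergences discarded. Moreover, $I[s]$ converges, and $\int\rho_X\,\varepsilon=\frac12\lim_{\omega\to\infty}\omega^2X$ vanishes in dimensional regularization. Poles appear only in tadpoles, in $I[c]$, and in
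\begin{equation}
I[b]=2\int_\omega\int_up_2=-4\bar\lambda-\frac{2L-1}{8\pi^2},
\label{Ib}
\end{equation}
where $16\pi^2\bar\lambda=1/(n-3)+\frac12(\gamma_E-1-\ln4\pi)$ and the renormalization scale is $M$.

\subsection{Four Axial Vertices}

Fourth-order perturbation theory gives a nested, a crossed, and a reducible term,
\begin{equation}
{\cal E}=f^4\iint\rho_1\rho_2\left[-\frac{C_n}{\varepsilon_1^2(\varepsilon_1+\varepsilon_2)}
-\frac{C_x}{\varepsilon_1\varepsilon_2(\varepsilon_1+\varepsilon_2)}
+\frac{C_r}{\varepsilon_1^2\varepsilon_2}\right].
\end{equation}
The coefficients are averages of four matrices $\sigma_i\tau^a$, with the two pion lines attached in the orders $1221$, $1212$, and $1122$. In both cases below $C_r=C_n$, and the three terms combine to ${\cal E}=f^4(C_n-C_x)J$.

Suppose first that both fields act on the same line. Averaging over spin and isospin amounts to replacing $c$ by $c+2s/3n$ in the field-free expression. For the latter $C_n=C_r=9n^2$ and $C_x=3n(n-2)$, so that
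\begin{equation}
{\cal E}=6n(n+1)f^4J[c,c]\quad\longrightarrow\quad\delta{\cal E}=8(n+1)f^4J[c,s].
\label{cc}
\end{equation}
The wave-function renormalization is $1-3nf^2I[c]$ and the vertex correction is $1+(n-2)f^2I[c]$. Writing the leading term $-f^2s(0)$ with the physical coupling therefore adds $-4(n+1)f^4s(0)I[c]$. By Eq.~(\ref{J}) this cancels $I[c]$ for all $n$, leaving
\begin{equation}
\delta{\cal E}_1=\frac{4f^4}{3\pi}\int_\omega\frac{\lambda^3-1}{\omega^2}\,s .
\label{E1}
\end{equation}

In the magnetic case the fields can also act on different lines. By Eq.~(\ref{first}), each line then carries $-\frac12\epsilon^{ab3}\epsilon_{ij3}(Bb+B'b_0)$. Contracting $\epsilon^{ab3}\epsilon_{ij3}$ with two adjacent vertices gives $-4\sigma_3\tau_3$, which commutes with the other two. Hence $C_n=C_r=16$, while the spin trace in $C_x$ vanishes. We find
\begin{equation}
\delta{\cal E}_2=8f^4BB'J[b,b_0]
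=4f^4BB'\left(\int_\omega\frac{bb_0}{\omega^2}+b(0)I[b_0]+b_0(0)I[b]\right).
\label{E2}
\end{equation}

\subsection{Weinberg-Tomozawa Vertices}

Two vertices $H_W$ give
\begin{equation*}
{\cal E}=\frac{3}{8F^4}\int_0^\infty dt\,(\dot G^2-G\ddot G)=\frac{3}{8F^4}\int_\omega\omega^2G^2 .
\end{equation*}
Since $G$ has no first-order part, we need only replace $G$ by $G+2k/3$, with the result
\begin{equation}
\delta{\cal E}_3=-\frac{1}{8\pi F^4}\int_\omega\omega^2\lambda\,k .
\label{E3}
\end{equation}

The graph with one $H_W$ and two axial vertices involves two factors of $\langle\pi^a(t)\partial_i\pi^b(0)\rangle=i\epsilon^{ab3}\delta_{i3}\dot{\cal H}(t)$, where ${\cal H}=Eh+E'h_0$. It is thus present only in the electric case. Let the axial vertices be at $t_1>t_2$, let $H_W$ be at $t_0$, and set ${\cal H}_j={\cal H}(t_0-t_j)$. The contractions give
\begin{equation*}
\pm\frac{f^2}{2F^2}\left(\dot{\cal H}_1\ddot{\cal H}_2-\dot{\cal H}_2\ddot{\cal H}_1\right),
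\end{equation*}
where the lower sign applies if $t_0$ lies between $t_1$ and $t_2$. Integrating over the orderings with $t_0$ latest, intermediate, and earliest, we obtain
\begin{align}
{\cal E}&=\frac{f^2}{2F^2}\iint\rho_{\cal H}\rho_{\cal H}
\left[\frac{\varepsilon_1(\varepsilon_1-\varepsilon_2)}{\varepsilon_1+\varepsilon_2}
-(\varepsilon_1+\varepsilon_2)
+\frac{\varepsilon_2(\varepsilon_2-\varepsilon_1)}{\varepsilon_1+\varepsilon_2}\right]\nonumber\\
&=-\frac{2f^2}{F^2}\iint\rho_{\cal H}\rho_{\cal H}\,\frac{\varepsilon_1\varepsilon_2}{\varepsilon_1+\varepsilon_2}
=-\frac{f^2}{F^2}\int_\omega\omega^2{\cal H}^2 .
\label{VVW}
\end{align}
The bilinear part is
\begin{equation}
\delta{\cal E}_4=-\frac{2f^2}{F^2}EE'\int_\omega\omega^2hh_0 .
\label{E4}
\end{equation}

\subsection{Pion Structure}

In the graphs c) two pion fields are contracted at one point. The isospin-averaged tadpole is $\Delta=\Delta_0+\frac23\Delta_2\cos\mathbf Q\cdot\mathbf r$, where $\Delta_0$ is the field-free value and, by Eq.~(\ref{second}),
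\begin{equation}
\Delta_2=\int_\omega k=(EE'-BB')\frac{N}{8\pi^2}.
\end{equation}
The field equation relates the derivative tadpole to $\Delta$ through $\langle(D\pi)^2+\pi^2\rangle=\frac12\nabla^2\langle\pi^2\rangle$, separately for charged and neutral pions. One contraction in $S_4$ then gives
\begin{equation}
\delta S=\frac{1}{2F^2}\int dt\,d^nr\left[\Delta\,(D\pi)^2+\frac32\pi^2(1-\nabla^2)\Delta\right],
\end{equation}
plus a coupling of the pion current to the vacuum current. Both $\nabla\Delta$ and the vacuum current vanish at the origin, so that the cubic term of $H_A$ simply multiplies the vertex by $1+\Delta/2F^2$. The rescaling $\pi\to(1-\Delta/2F^2)\pi$ removes this factor together with the term $\Delta(D\pi)^2$. What remains is a local mass shift $\delta M^2=(1-2\nabla^2)\Delta/2F^2$.

The constant part of this shift, like $l_3$ and $l_4$, is absorbed in the physical parameters. The constants $l_5,l_6$ add the charged-pion polarizability $\alpha_{\rm em}\bar l/(48\pi^2F^2M)$, where $\bar l=\bar l_6-\bar l_5$. Such a contribution to the real-photon polarizabilities of the nucleon was considered in Refs.~\cite{BC,HN}. Altogether, the isospin-averaged shift is $\delta M^2={\cal U}\cos\mathbf Q\cdot\mathbf r$ with
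\begin{equation}
{\cal U}=\frac{EE'-BB'}{24\pi^2F^2}\left[(1+2x)N-\frac23\bar l\,\right].
\end{equation}
Inserted in Eq.~(\ref{path}), it changes $G_{ii}(0)$ by
\begin{equation*}
-{\cal U}\int_u\left(\tfrac32p_1-wxp_2\right)_{\omega=0}=\frac{\cal U}{4\pi}\,[1+(2+x)A].
\end{equation*}
Multiplying by $-3f^2/2$, we find
\begin{equation}
\begin{split}
\delta{\cal E}_5&=-\frac{f^2}{64\pi^3F^2}(EE'-BB')\,S,\\
S&=[1+(2+x)A]\left[(1+2x)N-\frac23\bar l\,\right].
\end{split}
\label{E5}
\end{equation}

The vacuum current and the rest of the $l_6$ term are both proportional to $\partial^\nu F_{\mu\nu}$, which vanishes for the uniform field, and both couple to the covariant pion current. They therefore multiply the probe potential by the one-loop pion form factor \cite{GL}, giving
\begin{equation}
\delta{\cal E}_6=-f^2s(0)\,\frac{V}{96\pi^2F^2},\qquad
V=2W^2(L-1)-x\left(\bar l_6-\frac13\right).
\label{E6}
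\end{equation}

\subsection{Third-Order Vertices and Magnetic Moments}

Most operators of the third-order Lagrangian \cite{FMS} drop out. The two-pion operators are spin dependent or isovector, so that their tadpoles do not contribute. The charge-radius terms are proportional to $\nabla\cdot\mathbf E$ at the origin. A one-pion operator must be paired with $H_A$ and needs a spin matrix to survive the average, which excludes $d_8$ and $d_9$. Finally, $d_{16}$ and $d_{18}$ are absorbed in $g_{\pi N}$. We are left with
\begin{equation}
H_d=\frac1F\,\epsilon^{ab3}\tau^a\left[i\,d_E(E+E')\,\sigma_3\partial_t\pi^b
-d_M(B+B')\,\epsilon_{ij3}\sigma_i\partial_j\pi^b\right],
\end{equation}
where $d_M=d_{21}-d_{22}/2$ and $d_E=d_{20}+d_M$. Contraction with $H_A$ by means of Eq.~(\ref{first}) yields
\begin{equation}
\delta{\cal E}_7=-\frac{4fd_E}{F}EE'\int(\rho_h+\rho_{h_0})\,\varepsilon
-\frac{2fd_M}{F}BB'\,[b(0)+b_0(0)].
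\label{E7}
\end{equation}
The first integral is zero, and so {\it no pion-nucleon counterterm enters the electric polarizability}. For the second term we use the known renormalization $d_i=\bar d_i+\beta_i\bar\lambda/F^2$, with \cite{Rij}
\begin{equation}
\beta_{20}=g+g^3,\qquad\beta_{21}=-g^3,\qquad\beta_{22}=0 .
\label{betas}
\end{equation}
The pole of Eq.~(\ref{E7}) is $16f^4\bar\lambda BB'[b(0)+b_0(0)]$, which exactly cancels that of Eq.~(\ref{E2}).

It remains to consider the Zeeman energy $-(\mu_s+\mu_v\tau_3)\sigma_3(B+B')/2m$, where $\mu_s=0.440$ and $\mu_v=2.353$. It shifts the one-loop denominator to $\varepsilon+\eta$. In units of $(B+B')/m$, and up to sign, $\eta$ equals $0$ for the vertex $\sigma_3\tau_3$, $\mu_v$ for the two vertices $\sigma_3\tau_\perp$, $\mu_s+\mu_v\tau_3$ for the two vertices $\sigma_\perp\tau_3$, and $\mu_s$ for the four vertices $\sigma_\perp\tau_\perp$.

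The term linear in $\eta$ is of fourth order. By Eq.~(\ref{first}) it involves only the last four vertices, and thus only $\mu_s$. Since $\mu_s$ has no third-order loop correction, using physical moments there changes nothing at fifth order. The quadratic term is $-f^2\sum\eta^2\int\rho_c/\varepsilon^3$, and $\int\rho_c/\varepsilon^3=-1/16\pi$. Hence
\begin{equation}
\delta{\cal E}_8=\frac{f^2}{4\pi m^2}BB'\,Z,\qquad Z=2\mu_v^2+3\mu_s^2+2\mu_s\mu_v\tau_3 .
\label{E8}
\end{equation}

\section{Fifth-Order Polarizabilities}
\subsection{Evaluation of the Integrals}

We now set $n=3$ and introduce $D=4\lambda^2+x$ as well as
\begin{equation}
a=\frac\lambda4\int_0^1\frac{dz}{\lambda^2+p^2},\qquad
r=\frac\lambda4\int_0^1\frac{z^2\,dz}{\lambda^2+p^2},\qquad p^2=\frac{z^2x}{4}.
\end{equation}
The $u$ integrals in Eqs.~(\ref{first}) and (\ref{second}) give
\begin{equation}
\begin{split}
2\pi h&=a,\qquad 8\pi b=-\lambda-Da,\\
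8\pi\lambda k_E&=\frac2D-\frac{2r}{\lambda}-\frac{8\omega^2}{D^2},\qquad
8\pi\lambda k_M=\frac r\lambda-\frac1D,\\
8\pi s_E&=4a+2r+\frac{2\lambda}{D}-\omega^2\left(\frac{4}{\lambda D}+\frac{8\lambda}{D^2}\right),\qquad
8\pi s_M=2a-r-\frac\lambda D .
\end{split}
\end{equation}
At fixed $z$, every product of two functions is therefore rational in $\omega^2$. For a Laurent polynomial $P$ we have $\int_\omega P(\omega^2)/(\omega^2+\varepsilon^2)=P(-\varepsilon^2)/2\varepsilon$, here with $\varepsilon^2=1+p^2$, and double poles follow by differentiation. Integration by parts reduces the remaining $z$ integrals to
\begin{equation*}
\int_0^1dz\,\frac{\{1,\;p^2,\;p^4\}}{\varepsilon}
=W\left\{\frac{1-xN}{2},\;\frac{xN}{4},\;\frac{x(1-6N)}{32}\right\}.
\end{equation*}
In this way we obtain
\begin{equation}
\begin{split}
\int_\omega\omega^2\lambda k_E&=\frac{W(3+2N)}{256\pi},\qquad
\int_\omega\omega^2\lambda k_M=\frac{W(3-2N)}{512\pi},\\
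\int_\omega\omega^2hh_0&=-\frac{W(2-xN)}{512\pi^2},\qquad
\int_\omega\frac{bb_0}{\omega^2}=\frac{xW[1-(6+x)N]}{512\pi^2},
\end{split}
\end{equation}
and $\int_\omega\lambda^3s_{E,M}/\omega^2=-P_{E,M}/256\pi$, where
\begin{equation}
\begin{split}
P_E&=W(5-30N+12xN)-\frac{28x}{W}+\frac{6x^2}{W^3},\\
P_M&=-\frac W2(5-30N-12xN)-\frac{2x}{W}-\frac{2x^2}{W^3}.
\end{split}
\end{equation}
We also need $b(0)=-(1+W^2A)/8\pi$ and $I[s_{E,M}]=R_{E,M}/8\pi^2$. Using $I[p_k]=2\int_\omega p_{k+1}$ in Eq.~(\ref{second}), we find
\begin{equation}
\begin{split}
R_E&=\int_u\left[\frac{1+13w}{1+wx}-\frac{6w^2x}{(1+wx)^2}\right]=1+(1-x)N+\frac{12N+6}{W^2},\\
R_M&=\int_u\left[\frac{1-5w}{1+wx}+\frac{2w^2x}{(1+wx)^2}\right]=1-(1+x)N-\frac{4N+2}{W^2}.
\end{split}
\end{equation}

\subsection{Closed Forms}

Adding $\delta{\cal E}_1,\ldots,\delta{\cal E}_8$ and restoring the pion mass, we arrive at the complete fifth-order GPs of a static nucleon,
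\begin{align}
\alpha_E^{(5)}(Q^2)&={\cal N}\bigg\{g^4\left[P_E-\frac{32}{\pi}R_E\right]-3g^2W(2-xN)
+\frac32W(3+2N)\nonumber\\
&\qquad+\frac{g^2}{\pi}\left(\Omega_EV+12S\right)\bigg\},\label{alpha5}\\
\beta_M^{(5)}(Q^2)&={\cal N}\bigg\{g^4\left[P_M-\frac{32}{\pi}R_M-\frac32xW\big(1-(6+x)N\big)\right]\nonumber\\
&\qquad-\frac{12g^4}{\pi}(W^2A+4L-1)+\frac34W(3-2N)+\frac{g^2}{\pi}\left(\Omega_MV-12S\right)\nonumber\\
&\qquad-384\pi gF^2\bar d_M(3+W^2A)-\frac{192\pi g^2F^2}{m^2}Z\bigg\}.\label{beta5}
\end{align}
Here
\begin{equation}
{\cal N}=\frac{\alpha_{\rm em}M}{3072\pi^2F^4},\qquad g=\frac{g_{\pi N}F}{m},\qquad
\bar d_M=\bar d_{21}-\frac12\bar d_{22},
\end{equation}
and Eq.~(\ref{LO}) is to be evaluated with the same $g$ and the physical $M$ and $F$.

The electric result is fixed by the lowest-order parameters, the pion radius, and the pion polarizability. The magnetic result contains in addition the nucleon magnetic moments and a combination of constants that is measured in real-photon pion production. Proton and neutron differ only through the constant $Z$, so that the $Q^2$ dependence of both expressions is purely isoscalar.

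\subsection{Comparison with Known Results}

Each class of two-loop graphs can be tested against published results.
\begin{itemize}
\item[a)] The terms in which both fields act on one pion line must contain the isoscalar one-loop $\pi N$ amplitude $D^+$, through $\delta{\cal E}=-\int_\omega D^+k$. To extract it we put the pions on shell, with energy $\nu$ and squared momentum transfer $-x$, so that $\omega^2\to-\nu^2$ and $s\to(\nu^2-1-x/2)k$. Equations (\ref{E1}), (\ref{E3}), and the loop part of (\ref{E5}) then give
\begin{align*}
F^4D^+&=\frac{g^4(\nu^2-1-x/2)(\lambda^3-1)}{12\pi\nu^2}-\frac{\nu^2\lambda}{8\pi}
+\frac{g^2(1+2x)[1+(2+x)A]}{32\pi}\\
&=\frac{g^2}{8\pi}\left(g^2+\frac38\right)+\frac{g^2x}{16\pi}\left(g^2+\frac{77}{48}\right)
-\frac{\nu^2}{8\pi}\left(\frac54g^4+1\right)+\ldots
\end{align*}
These are the loop contributions to the subthreshold parameters $a_{00}^+$, $a_{01}^+$, and $d_{10}^+$ in Eqs.~(6)--(8) of Ref.~\cite{BKM}.

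\item[b)] The sign and normalization of Eq.~(\ref{E2}) are confirmed by the cancellation of its pole against $\beta_{21}$.

\item[c)] When one energy in Eq.~(\ref{VVW}) becomes large, the bilinear term has the subdivergence $(8f^2\bar\lambda/F^2)EE'\int(\rho_h+\rho_{h_0})\varepsilon$, because $\int\rho_h=-2\bar\lambda+\ldots$ Although the integral vanishes, its coefficient must cancel that in Eq.~(\ref{E7}). This requires $\beta_{20}+\beta_{21}-\beta_{22}/2=g$, in agreement with Eq.~(\ref{betas}).

\item[d)] Without fields, $\int_\omega c^2/\omega^2$ and $\int_\omega\omega^2G^2$ vanish, and the rest of Eq.~(\ref{cc}) is absorbed in the coupling. We thus recover the result of McGovern and Birse \cite{MB} that the static nucleon mass has no fifth-order term when written with the physical $M$ and $g_{\pi N}$.
\end{itemize}

\subsection{Recoil Corrections}

At finite nucleon mass there are further fifth-order terms. They arise from one-loop graphs with at least one vertex of the $1/m$ expansion and at most one second-order coupling, and from the Born subtraction. These are by construction contained in the covariant one-loop amplitude through ${\cal O}(q^4)$, which was calculated with infrared regularization in Ref.~\cite{Dju}.

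The scalar GPs through ${\cal O}(q^5)$ are therefore the sum of that result, written with the physical $M$ and $g_{\pi N}$, and Eqs.~(\ref{alpha5}) and (\ref{beta5}). To avoid double counting, only the anomalous parts of $\mu_s$ and $\mu_v$ should then be kept in $Z$. This does not affect the $Q^2$ dependence. We have not repeated the covariant calculation, and the fifth-order numbers below refer to the new terms alone.

\section{Polarizability Radii}

At the real-photon point our expressions reduce to
\begin{equation}
\begin{split}
\alpha_E^{(5)}(0)&={\cal N}\left[10-12g^2+\frac{g^2}{\pi}(3-12\bar l\,)-\frac{304g^4}{3\pi}\right],\\
\beta_M^{(5)}(0)&={\cal N}\left[4-\frac{g^2}{\pi}(3-12\bar l\,)-\frac{160g^4}{3\pi}
-1536\pi gF^2\bar d_M-\frac{192\pi g^2F^2}{m^2}Z\right].
\end{split}
\end{equation}
At the physical pion mass these constants can be absorbed in the fourth-order contact terms, which are fitted to real Compton scattering. The $Q^2$ dependence cannot be absorbed in this way. Using $N=\frac16-\frac x{30}+\frac{x^2}{140}+\ldots$, $A=\frac14-\frac x{48}+\ldots$, and $L=1+\frac x{12}+\ldots$, we find the slopes at $x=0$,
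\begin{equation}
\begin{split}
\frac{d\alpha_E^{(5)}}{dx}&={\cal N}\left[\frac{21}{20}-\frac{g^2}{2}
+\frac{g^2}{\pi}\left(\frac{349}{60}-\frac53\bar l-\frac53(\bar l_6-1)\right)
+g^4\left(\frac{128}{5\pi}-8\right)\right],\\
\frac{d\beta_M^{(5)}}{dx}&={\cal N}\left[\frac35
-\frac{g^2}{\pi}\left(\frac{349}{60}-\frac53\bar l+\frac16(\bar l_6-1)\right)
-\frac{122g^4}{15\pi}-64\pi gF^2\bar d_M\right].
\end{split}
\end{equation}

We take $M=139.6$ MeV, $F=92.2$ MeV, and $g_{\pi N}=13.12$, so that $g=1.288$ and ${\cal N}=3.57\times10^{-6}\,{\rm fm}^3$. Radiative pion decay gives $\bar l=6h_A/h_V=2.81$ \cite{HS}, and the pion radius gives $\bar l_6=16.0$ \cite{BCT}. The resulting values are shown in Table~\ref{tab}.

\begin{table}[h]
\caption{\label{tab} Slopes of the GPs at $x=0$, and their change between $x=0$ and $x=4$ ($Q^2=0.078\,{\rm GeV}^2$), in units of $10^{-4}\,{\rm fm}^3$. The constant $\bar d_M$ is in ${\rm GeV}^{-2}$.}
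\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline\hline
&${\cal O}(q^3)$&${\cal O}(q^5)$, static\\
\hline
$d\alpha_E/dx$&$-1.82$&$-0.43$\\
$\alpha_E|_{x=4}-\alpha_E|_{x=0}$&$-4.09$&$-1.23$\\
$d\beta_M/dx$&$0.26$&$-0.30-0.08\,\bar d_M$\\
$\beta_M|_{x=4}-\beta_M|_{x=0}$&$0.37$&$-1.08-0.27\,\bar d_M$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The electric slope becomes steeper by about a quarter of its leading value. The pion radius alone contributes $-0.47\times10^{-4}\,{\rm fm}^3$, and the other terms nearly cancel. With the normalization held at $\alpha_E^p=11.2\times10^{-4}\,{\rm fm}^3$ \cite{HS}, the mean-square radius changes by
\begin{equation}
\delta\langle r^2_{\alpha}\rangle=-\frac{6}{\alpha_E^p}\frac{d\alpha_E^{(5)}}{dQ^2}\bigg|_{Q^2=0}=0.46\,{\rm fm}^2 .
\end{equation}
This is larger than the uncertainty of the measured value, $\langle r_\alpha^2\rangle=(1.36\pm0.29)\,{\rm fm}^2$ \cite{Li}.

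The magnetic case is more sensitive still. The leading order predicts an initial rise of $\beta_M(Q^2)$. For $|\bar d_M|$ up to $1\,{\rm GeV}^{-2}$ the fifth-order slope has about the same size and the opposite sign, mainly because of the graphs with four axial vertices. The leading-order rise is thus not by itself a reliable prediction.

A comparison with the data must also include the fourth-order and recoil terms, and we have not made such a fit. The expansion contains no explicit $\Delta(1232)$ and should be used only for $Q^2$ up to about $0.1\,{\rm GeV}^2$.

\section{Conclusion}

We have extended the chiral calculation of the scalar generalized polarizabilities of the nucleon from one loop to two. For a static nucleon all two-loop graphs follow from the pion propagator at the origin, and the fifth-order result consists of elementary functions of $Q^2$. Its divergences cancel against counterterms already known from pion photoproduction and the meson sector. The correction to $\alpha_E(Q^2)$ has no adjustable parameter and changes the polarizability radius by more than the experimental error quoted above. The correction to the slope of $\beta_M(Q^2)$ is comparable to the leading term. Both should be included when chiral predictions are confronted with precise virtual Compton scattering data at low $Q^2$.

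\end{document}
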